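\documentclass[onefignum,onetabnum]{siamart220329}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\newsiamremark{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{Computing a partial GSVD at the Lanczos rate with inner iterations of fixed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint bidiagonalization method for a partial generalized singular value decomposition (GSVD) solves a least squares problem in each outer step, and the errors of these inner solves limit its final accuracy. We prove that this limit can be removed without giving up the Lanczos rate. Suppose that every inner solve has relative error at most $1/4$, the errors being otherwise arbitrary. If the residuals of earlier inner problems are fed back through a suitable filter, then $\mathcal{O}(\gamma^{-1/2}\log(2/(\xi\varepsilon)))$ inner solves, plus a number depending only on $\xi$, give an extreme GSVD component to accuracy $\varepsilon$. Here $\gamma$ is the gap and $\xi$ is the component of the starting vector in the wanted direction, which may be far smaller than the inner errors. Gap-free and block versions are also proved. For the residual-driven method without feedback we determine the exact worst-case convergence factor, for every gap and every inner accuracy. It shows that no fixed inner accuracy preserves the Lanczos rate of that method. The same factor governs untruncated flexible conjugate gradients.
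\end{abstract}

\section{Introduction}
Many large-scale matrix algorithms have a step that is too expensive to carry out exactly and is handed to a second iterative method. Shift-and-invert Lanczos methods, Davidson-type eigensolvers and conjugate gradients with an iterative preconditioner are of this kind. The user must then choose an inner tolerance, and this choice largely decides the cost of the computation.

Our starting point is the joint bidiagonalization (JBD) process of Zha \cite{Zha}, which is used for partial GSVD computations \cite{Alv,FangJia} and for general-form regularization \cite{Kilmer}. Given $A\in\R^{m\times n}$ and $L\in\R^{p\times n}$, write the compact QR factorization
\begin{equation}\label{qr}
C=\begin{pmatrix}A\\L\end{pmatrix}=QR=\begin{pmatrix}Q_A\\Q_L\end{pmatrix}R .
\end{equation}
The process bidiagonalizes $Q_A$ and $Q_L$ without forming them, at the price of one least squares problem with $C$ per step. Li \cite{Li} showed that $k$ reorthogonalized steps with inner tolerance $\tau$ are exact for a matrix within $\mathcal{O}(\sqrt{n}k\kappa(C)\tau)$ of $Q_A$. His error bounds for the GSVD are therefore proportional to $\kappa(C)\tau$, and his experiments show the errors stagnating accordingly. Every further digit in the answer requires a further digit in all inner solves. We ask whether this is unavoidable: can inner solves of one fixed, low accuracy deliver any final accuracy in as few outer steps, up to a constant, as the exact Lanczos method?

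Earlier work gives partial answers. Relaxation strategies \cite{GZZ,Sim} allow crude solves late in the iteration, but need accurate ones at first. In the residual Arnoldi method of Lee and Stewart \cite{LS}, low inner accuracy was observed to suffice. Jia and Li \cite{JiaLi} support this by a one-step analysis, and regard an analysis over all steps as apparently out of reach. Preconditioned inverse iteration tolerates a fixed error, but has the steepest descent rate \cite{KN}. The accelerated eigensolver of \cite{EPIC} is analyzed locally and for a fixed linear preconditioner, which a solver such as LSQR is not. The generalized eigensolver of \cite{AZL} converges globally with the Lanczos dependence on the gap, but its inner tolerances shrink with the gap and the target accuracy. For linear systems, inexact and flexible conjugate gradients are studied in \cite{GY,Notay}, and sharp bounds are known when the inner solver approximates the inverse of the system matrix itself \cite{KL,GN}.

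We answer the question affirmatively. Our contributions are the following.
\begin{itemize}
\item Inner solves with relative error $1/4$ suffice for global convergence to an extreme GSVD component (\Cref{thm:main}). Apart from an additive term that depends only on the starting vector, their number has the order of the classical bounds for exact Lanczos, with or without a gap. \Cref{thm:block} treats a cluster of components.
\item The reason is that an inner error, although unknown, can be added to later right-hand sides. Near the solution it is enough to add the last error, and no parameter is needed (\Cref{thm:fb}). From a general starting vector we use a filter of higher order. It produces $q$ shift-and-invert Krylov vectors to any accuracy from one run of crude solves (\Cref{thm:filter}).
\item Without feedback, the residual-driven method loses the Lanczos rate. We find its exact worst-case convergence factor (\Cref{thm:exact}). If $1/K$ is the relative gap, the order $\sqrt K$ of the step count is kept precisely when the inner error is $\mathcal{O}(K^{-1/4})$.
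\end{itemize}

Several ideas come from elsewhere. Error feedback and high-order noise shaping originate in sigma-delta quantization \cite{DD,Gunturk}, and the first-order form is also used in gradient compression \cite{Seide}. Estimating a sum of residuals in two ways goes back to Nemirovski \cite{Nem}. The two-step recurrence in \Cref{sec:filter} is Nesterov's \cite{Nes} with momentum one. Our frequency-domain arguments are in the spirit of \cite{LRP}, and the search for a shift follows the pattern of \cite{Garber}. For gradient methods with relative errors, acceleration is known to survive errors of order $K^{-1/2}$ \cite{Vasin}, whereas a fixed error level rules out the rate $\sqrt K$ for the methods considered in \cite{VG}. That lower bound does not apply here, because its oracle does not allow errors to be fed back.

\Cref{sec:prelim} describes the GSVD and our model of an inner solve. \Cref{sec:res} introduces the residual process and analyzes it without feedback, and \Cref{sec:fb} analyzes the two forms of feedback. The GSVD results follow in \Cref{sec:gsvd}, and \Cref{sec:concl} lists some open problems.

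We write $\|\cdot\|$ for the 2-norm, $\kappa(C)=\|C\|\|C^\dagger\|$, $\preceq$ for the semidefinite order and $\circ$ for the entrywise product. Constants in $\mathcal{O}(\cdot)$ are absolute. As in \cite{Li}, rounding errors are not considered.

\section{Inner iterations and GSVD of a matrix pair}\label{sec:prelim}
Assume that $C$ has rank $n$. Let $H=Q_A^TQ_A$ have eigenvalues $1\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ and orthonormal eigenvectors $w_i$. The generalized singular values of $\{A,L\}$ are the pairs $\{c_i,s_i\}=\{\sqrt{\lambda_i},\sqrt{1-\lambda_i}\}$. The right vectors are $x_i=R^{-1}w_i$, and the left vectors satisfy $Ax_i=c_ip_{A,i}$ and $Lx_i=s_ip_{L,i}$. For $v=Rx$ we have $v^THv=\|Ax\|^2$ and
\begin{equation}\label{left}
\|v-w_i\|^2=\|C(x-x_i)\|^2=\|Ax-c_ip_{A,i}\|^2+\|Lx-s_ip_{L,i}\|^2 .
\end{equation}
Thus an approximation to $w_i$ also yields the left vectors. We consider the largest values; exchanging $A$ and $L$ gives the smallest.

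Neither $Q$ nor $R$ is available. We call $v\in\R^n$ \emph{known} if we hold $x$ with $v=Rx$. We call $t\in\R^n$ a \emph{right-hand side} if we hold $b\in\R^{m+p}$ with $t=Q^Tb$. If $v=Rx$ is known, then
\[
v=Q^T(Cx),\qquad Hv=Q^T\begin{pmatrix}Ax\\0\end{pmatrix}
\]
are right-hand sides. Inner products and Rayleigh quotients of known vectors are computable from products with $A$ and $L$. Turning a right-hand side into a known vector requires a least squares solve.

\begin{definition}\label{def:inner}
An inner solve of accuracy $\eta\in[0,1)$ for $t=Q^Tb$ returns an approximate solution $y$ of $\min_y\|Cy-b\|$ such that the known vector $z=Ry$ satisfies $\|t-z\|\le\eta\|t\|$.
\end{definition}

Nothing else is assumed. The error may depend in any way on the data and on all previous steps. The stopping test $\|C^T(b-Cy)\|\le\tau\|C^Tb\|$ guarantees the accuracy $\eta=\kappa(C)\tau$. By the Chebyshev bound for conjugate gradients, $i$ steps of LSQR \cite{PS} give $\eta\le2e^{-2i/\kappa(C)}$. Hence $\lceil1.04\,\kappa(C)\rceil$ steps give $\eta\le1/4$.

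Everything below rests on the fact that the error
\begin{equation}\label{err}
g=t-z=Q^T(b-Cy)
\end{equation}
is again a right-hand side, represented by the least squares residual. In particular, iterative refinement turns $i$ solves of accuracy $1/4$ into one of accuracy $4^{-i}$.

\section{Inaccurate inner iterations and the residual process}\label{sec:res}
\Cref{alg:res} expands the search space by the Ritz residual. With exact solves, $S_j$ is the Krylov space of $H$ and $v_0$, so the Ritz values are those of JBD. For $\chi=0$ the algorithm is the residual Arnoldi method \cite{LS}, or a generalized Davidson method for the GSVD \cite{ZH} preconditioned by an inexact solve with $C^TC$. For $\chi=1$, the residual of each least squares problem is added to the next right-hand side.

\begin{algorithm}[htb]
\caption{The residual process without ($\chi=0$) or with ($\chi=1$) feedback}\label{alg:res}
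\begin{algorithmic}[1]
\Require a known unit vector $v_0$; set $S_0=\spn\{v_0\}$, $g_{-1}=0$
\For{$j=0,1,\dots$}
\State Compute the largest Ritz pair $(\theta_j,v_j)$ of $H$ in $S_j$, with $\|v_j\|=1$
\State If $j\ge1$, choose the sign so that $v_j^Tv_{j-1}\ge0$
\State $r_j=\theta_jv_j-Hv_j$, \quad $t_j=r_j+\chi g_{j-1}$
\State Obtain $z_j$ by an inner solve of accuracy $\eta$ for $t_j$
\State $g_j=t_j-z_j$, \quad $S_{j+1}=S_j+\spn\{z_j\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Basic estimates}
We analyze \Cref{alg:res} under the usual assumption for preconditioned eigensolvers \cite{KN}. It is removed in \Cref{sec:gsvd}.

\begin{assumption}\label{ass}
The starting vector of \Cref{alg:res} satisfies $\theta_0>\lambda_2$.
\end{assumption}

Define
\[
N=\frac{\lambda_1I-H}{\lambda_1-\lambda_2},\quad
K=\frac{\lambda_1-\lambda_n}{\lambda_1-\lambda_2},\quad
\delta_j=\frac{\lambda_1-\theta_j}{\lambda_1-\lambda_2},\quad
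e_j=\frac{\delta_j}{1-\delta_j},\quad
\nu=\frac{\eta^2}{1-\eta^2}.
\]
Then $Nw_1=0$, the other eigenvalues of $N$ lie in $[1,K]$, and $1>\delta_0\ge\delta_1\ge\cdots\ge0$. Dividing all $r_j,t_j,z_j,g_j$ by $\lambda_1-\lambda_2$ changes nothing, so we take $r_j=(N-\delta_jI)v_j$. Let $\Pi_j$ be the orthogonal projector onto $S_j$, and note that $\Pi_jr_j=0$.

\begin{lemma}\label{lem:basic}
Choose the sign of $w_1$ so that $w_1^Tv_0>0$. Then $\xi_j:=w_1^Tv_j\ge\sqrt{1-\delta_j}$ and $\|v_j-w_1\|^2\le e_j$ for all $j$. Moreover, for $l<k$,
\begin{align}
\|\Pi_{j+1}r_j\|^2&\le K(\delta_j-\delta_{j+1}),\label{descent}\\
\sum_{j=l}^{k-1}\delta_j&\le\sqrt{e_l}\,\Big\|\sum_{j=l}^{k-1}r_j\Big\|.\label{sum}
\end{align}
\end{lemma}
\begin{proof}
Since $N\succeq I-w_1w_1^T$, we have $\xi_j^2\ge1-\delta_j$. Write $v_j=\xi_jw_1+v_j'$. On $w_1^\perp$ the matrix $N-I$ is positive semidefinite, and $v_j'^T(N-I)v_j'=\xi_j^2-(1-\delta_j)<\xi_j^2$. By the Cauchy--Schwarz inequality,
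\[
(1-\delta_{j+1})v_j^Tv_{j+1}=v_j^T(I-N)v_{j+1}=\xi_j\xi_{j+1}-v_j'^T(N-I)v_{j+1}'
\]
is nonzero and has the sign of $\xi_j\xi_{j+1}$. Hence all $\xi_j$ are positive, and $\|v_j-w_1\|^2\le\tan^2\angle(v_j,w_1)\le e_j$.

The vector $r_j'=\Pi_{j+1}r_j$ is orthogonal to $v_j$, so $\|r_j'\|^2=r_j'^T(N-\delta_{j+1}I)v_j$. The form $N-\delta_{j+1}I$ is positive semidefinite on $S_{j+1}$. The Cauchy--Schwarz inequality gives $\|r_j'\|^4\le K\|r_j'\|^2(\delta_j-\delta_{j+1})$, which is \cref{descent}.

For $j\ge l$ we have $r_j\perp v_l$, and so $(\xi_lv_l-w_1)^Tr_j=\delta_j\xi_j\ge\delta_j\sqrt{1-\delta_l}$. Summing and using $\|\xi_lv_l-w_1\|^2=1-\xi_l^2\le\delta_l$ proves \cref{sum}.
\end{proof}

We also need an elementary fact. Let $0\le\delta'\le\delta<1$, and put $D=\delta-\delta'$, $e=\delta/(1-\delta)$ and $e'=\delta'/(1-\delta')$. Then
\begin{equation}\label{half}
e'>e/2\quad\Longrightarrow\quad D<\delta'\quad\text{and}\quad De<2\delta'^2 .
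\end{equation}
Indeed, $D=(e-e')(1-\delta)(1-\delta')<\delta'(1-\delta)$, whence $De<\delta'\delta<2\delta'^2$.

\begin{theorem}\label{thm:plain}
Let $\chi=0$ and $d_0=\lceil3\sqrt K+2K\nu\rceil$. Then $e_{l+d_0}\le e_l/2$ for all $l$.
\end{theorem}
\begin{proof}
Put $k=l+d_0$ and $D=\delta_l-\delta_k$. The vectors $r_j'=\Pi_{j+1}r_j\in S_{j+1}\cap S_j^\perp$ are mutually orthogonal. Since $z_j\in S_{j+1}$, we have $\|r_j-r_j'\|\le\eta\|r_j\|$, that is, $\|r_j-r_j'\|^2\le\nu\|r_j'\|^2$. By \cref{descent}, $\|\sum_{j=l}^{k-1}r_j\|\le\sqrt{KD}\,(1+\sqrt{d_0\nu})$. If $e_k>e_l/2$, then \cref{sum,half} give
\[
d_0<\sqrt{2K}\,(1+\sqrt{d_0\nu})\le\sqrt{2K}+d_0/2+K\nu,
\]
which contradicts the choice of $d_0$.
\end{proof}

\subsection{The exact convergence factor without feedback}
Let $E_k(K,\eta)$ be the supremum of $\sqrt{e_k/e_0}$ for $\chi=0$. It is taken over all pairs of any size with the given $K$, all starting vectors with $0<e_0\le1$, and all inner solves of accuracy $\eta$. Write $\mean{\cdot}$ for the mean over the unit circle. For $0\le\rho<1$ define
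\[
P_\rho(\zeta)=\frac{1-\rho^2}{|1-\rho\zeta|^2},\qquad
\Phi(\rho)=\max\left\{\frac{\exp\mean{\log f}}{\mean f}:\ P_\rho\le f\le KP_\rho\right\}.
\]

\begin{theorem}\label{thm:exact}
Let $K\ge1$ and $0<\eta<1$. The equation $\Phi(\rho)=1-\eta^2$ has a unique solution $\rho_*=\rho_*(K,\eta)$. There is a constant $c$, depending only on $K$ and $\eta$, such that
\begin{equation}\label{exact}
\rho_*^k\le E_k(K,\eta)\le c\,\rho_*^k\qquad\text{for all }k\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{order}
\max\{\sqrt K,K\nu\}\le\frac{1+\rho_*}{1-\rho_*}\le1+6d_0 .
\end{equation}
\end{theorem}

As $\eta\to0$, the factor $\rho_*$ tends to the Chebyshev factor $\rho_0=(\sqrt K-1)/(\sqrt K+1)$. For $K=1$ it equals $\eta$. By \cref{order}, the worst-case number of steps per digit has the order $\sqrt K+K\nu$, up to rounding to whole steps. For fixed $\eta$ and large $K$, this is the order of steepest descent. The lower bound concerns errors allowed by \Cref{def:inner}; we do not claim that a particular solver produces them.

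The proof uses two lemmas.

\begin{lemma}\label{lem:flat}
The maximum $\Phi(\rho)$ is attained at $f=\min\{\max\{\bar f,P_\rho\},KP_\rho\}$, where the constant $\bar f$ satisfies $\bar f=\mean f$. The function $\Phi$ is continuous, equals $1$ on $[0,\rho_0]$, and decreases strictly to $0$ on $[\rho_0,1)$.
\end{lemma}
\begin{proof}
The intermediate value theorem gives such an $\bar f\in[1,K]$. The function $\varphi=\bar f/f-1$ is positive only where $f=KP_\rho$, and negative only where $f=P_\rho$. Hence every admissible $f'$ has $\mean{\varphi f'}\le\mean{\varphi f}=0$, that is, $\mean{f'/f}\le\mean{f'}/\bar f$. By Jensen's inequality, $\exp\mean{\log f'}\le\exp\mean{\log f}\mean{f'}/\bar f$, so $f$ is a maximizer.

Continuity follows by writing each admissible function as $P_\rho$ times a function with values in $[1,K]$. We have $\Phi(\rho)=1$ exactly when a constant is admissible, which means $\rho\le\rho_0$. Let $\rho<\rho'$ and $\rho'>\rho_0$, and convolve the nonconstant maximizer for $\rho'$ with $P_{\rho/\rho'}$. The result is admissible for $\rho$, has the same mean, and has a strictly larger geometric mean. So $\Phi(\rho)>\Phi(\rho')$. Finally, $\Phi(\rho)\le K\exp\mean{\log P_\rho}=K(1-\rho^2)$.
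\end{proof}

For a sequence $a_0,\dots,a_k$, let $[a]$ be the matrix with entries $a_{\max(i,j)}$. It is positive semidefinite if the sequence is nonnegative and nonincreasing.

\begin{lemma}\label{lem:gram}
Let $e_0\le1$, and let $G$ be the Gram matrix of the vectors $\bar r_j=r_j/\xi_j$, $0\le j\le k$. Then $[e']\preceq G\preceq K[e]$, where $e_j'=e_j/(1+e_j)^2$.
\end{lemma}
\begin{proof}
Let $V$ have columns $\bar v_j=v_j/\xi_j$, let $W=V^TV$, and let $J$ be the matrix of ones. Since $w_1^T\bar v_j=1$, we have $W\succeq J$. For $i\le j$, the relation $\bar v_i\perp\bar r_j$ gives $\bar v_i^TN\bar v_j=\delta_jW_{ij}$ and $G_{ij}=\bar v_i^TN\bar r_j=\bar v_i^TN^2\bar v_j-\delta_j^2W_{ij}$. Thus, for every real $a$,
\[
V^TNV=W\circ[\delta],\qquad G=V^TN(N-aI)V+W\circ[\delta(a-\delta)] .
\]
We now use the Schur product theorem. Take $a=1$. Then $N(N-I)\succeq0$, and $\delta_j(1-\delta_j)=e_j'$ is nonincreasing because $\delta_0\le1/2$. Hence $G\succeq W\circ[e']\succeq[e']$.

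Taking $a=K$ gives $G\preceq K\,W\circ[\delta]$. From $N\succeq I-w_1w_1^T$ we get $W\preceq J+W\circ[\delta]$, and so $W\circ[\delta^i]\preceq[\delta^i]+W\circ[\delta^{i+1}]$ for $i\ge1$. Iterating yields $W\circ[\delta]\preceq[\delta+\delta^2+\cdots]=[e]$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:exact}]
By \Cref{lem:flat}, $\rho_*$ exists, is unique, exceeds $\rho_0$, and is continuous in $\eta$.

\emph{Upper bound in \cref{exact}.} Let $\rho=\rho_*$, and take $f$ and $\varphi$ from \Cref{lem:flat} and its proof. Let $F(\zeta)=\sum_{i\ge0}F_i\zeta^i$ be the bounded outer function with $|F|^2=(1-\eta^2)\bar f/f$ on the circle and $F_0>0$ \cite[Theorem 17.16]{Rudin}. Then $F_0^2=\exp\mean{\log|F|^2}=1$.

Put $\hat r(\zeta)=\sum_{j=0}^k\rho^{-j}\bar r_j\zeta^j$. For $0\le j\le k$, the $j$th Fourier coefficient of $\overline{F}\hat r$ is $\rho^{-j}\bar r_j$ plus a combination of $\bar r_{j+1},\dots,\bar r_k$. These later residuals are orthogonal to $S_{j+1}$. For $j<k$, the squared norm of the coefficient is therefore at least $\rho^{-2j}\|\Pi_{j+1}\bar r_j\|^2\ge(1-\eta^2)\rho^{-2j}\|\bar r_j\|^2$. For $j=k$ it equals $\rho^{-2k}\|\bar r_k\|^2$. Bessel's inequality, divided by $1-\eta^2$, gives
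\begin{equation}\label{bessel}
\mean{\varphi\|\hat r\|^2}\ge\nu\rho^{-2k}\|\bar r_k\|^2\ge\tfrac{\nu}{4}\rho^{-2k}e_k ,
\end{equation}
where the last step uses \Cref{lem:gram}.

Let $P^{(j)}=\sum_{|i|\le j}\rho^{|i|}\zeta^i$, so that $|P^{(j)}-P_\rho|\le2\rho^{j+1}/(1-\rho)$. Applying \Cref{lem:gram} to the vector $(\rho^{-j}\zeta^j)_j$ shows that
\[
\sum_{j=0}^k\rho^{-2j}e_j'P^{(j)}\le\|\hat r\|^2\le K\sum_{j=0}^k\rho^{-2j}e_jP^{(j)} .
\]
We use the upper estimate where $\varphi>0$ and the lower one where $\varphi<0$. The positive and negative parts of $\varphi$ satisfy $\mean{(K\varphi_+-\varphi_-)P_\rho}=\mean{\varphi f}=0$, and $0\le e_j-e_j'\le2e_j^2$. With \cref{bessel}, this gives
\[
\rho^{-2k}e_k\le c_1\sum_{j=0}^k(\rho^j+e_j)\rho^{-2j}e_j\qquad\text{for all }k,
\]
where $c_1$ depends only on $K$ and $\eta$. By \Cref{thm:plain}, $\rho^j+e_j\le m_j:=\rho^j+2^{-\lfloor j/d_0\rfloor}$. Choose $j_0$ with $c_1\sum_{j\ge j_0}m_j\le1/2$. Absorbing this tail into the left side yields
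\[
\max_{j_0\le j\le k}\rho^{-2j}e_j\le2c_1e_0\sum_{j<j_0}m_j\rho^{-2j}.
\]
For $j<j_0$ we simply use $e_j\le e_0$.

\emph{Lower bound in \cref{exact}.} Take $0<\eta'<\eta$, $\rho=\rho_*(K,\eta')$ and the corresponding maximizer $f$, which is even. For $0\le i,j\le k$ put
\[
G_{ij}=\rho^{i+j}\mean{f\zeta^{i-j}},\qquad B_{ij}=\rho^{i+j}\mean{P_\rho\zeta^{i-j}}=\rho^{2\max(i,j)} .
\]
Then $0\prec B\preceq G\preceq KB$. Choose a basis $b_0,\dots,b_k$ of $\R^{k+1}$ with Gram matrix $G$, and define $N_0$ by $b_i^TN_0^{-1}b_j=B_{ij}$. Its spectrum lies in $[1,K]$.

Let $y_j=N_0^{-1}b_j$ and $\mathcal T_j=\{b_j,\dots,b_k\}^\perp$, which has dimension $j$. Then $y_j-y_0\in\mathcal T_j$ and $N_0y_j\perp\mathcal T_j$. So $y_j$ minimizes $y^TN_0y$ over $y_0+\mathcal T_j$, and the minimum is $\rho^{2j}$. For every real polynomial $F$ of degree at most $k-j$ with $F_0=1$, Jensen's inequality and $\mean{\log|F|}\ge0$ give
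\[
\Big\|\sum_iF_i\rho^{-i}b_{j+i}\Big\|^2=\rho^{2j}\mean{|F|^2f}\ge\rho^{2j}\exp\mean{\log f}=(1-\eta'^2)\|b_j\|^2 .
\]
Hence, for $j<k$, the vector $b_j$ is within $\eta'\|b_j\|$ of the line $\mathcal T_{j+1}\cap\mathcal T_j^\perp$.

Now put $N=N_0\oplus\operatorname{diag}(0,1,K)$, with null vector $w_1$. This matrix arises from $H=I-N/K$, $A=H^{1/2}$ and $L=(I-H)^{1/2}$. For small $\beta>0$, let $v_0$ be parallel to $w_1+\beta y_0$ and put $S_j=\spn\{v_0\}+\mathcal T_j$. The Ritz vector in $S_j$ is parallel to $w_1+\beta y$ for some $y\in y_0+\mathcal T_j$. Since $\delta_j\le\beta^2\rho^{2j}$ and $\|y\|^2\le y^TN_0y$, we have
\[
\rho^{2j}\le y^TN_0y\le e_j/\beta^2\le\rho^{2j}/(1-\beta^2).
\]
As $\beta\to0$, it follows that $y\to y_j$ and $r_j/\beta\to b_j$. For small $\beta$, the projection of $r_j$ onto the line above is thus an inner solve of accuracy $\eta$, and it expands $S_j$ to $S_{j+1}$. Therefore $E_k\ge\rho^k$. Finally let $\eta'\to\eta$.

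\emph{Proof of \cref{order}.} We know that $\rho_*>\rho_0$. If $K\nu>1$, define $\rho$ by $(1+\rho)/(1-\rho)=K\nu$. Then $f=\max\{1/\nu,P_\rho\}$ is admissible, $f\ge1/\nu$ and $\mean f\le1+1/\nu$. So $\Phi(\rho)\ge1-\eta^2$, and $\rho\le\rho_*$. In the other direction, \Cref{thm:plain} and \cref{exact} give $\rho_*^{2d_0}\le1/2$. Hence $(1+\rho_*)/(1-\rho_*)\le1+2/\log(1/\rho_*)\le1+6d_0$.
\end{proof}

\begin{remark}
The bounds \cref{exact} also hold for the relative energy norm error of untruncated flexible conjugate gradients \cite{Notay}. Here $K$ bounds the condition number of the preconditioned matrix, and $\eta$ is the relative inner error in the norm of the preconditioner. To see this, use coordinates in which the preconditioner is $I$ and the matrix $N_0$ has spectrum in $[1,K]$. The residuals satisfy $r_i^TN_0^{-1}r_j=e_{\max(i,j)}$, where $e_j$ is the squared energy norm of the error. Their Gram matrix thus lies between $[e]$ and $K[e]$. The proof of the upper bound applies with $e'=e$ and $m_j=\rho^j$, and $N_0,b_j$ above give the lower bound. For $K=1$ we recover the sharp factor $\eta$ of \cite{KL}.
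\end{remark}

\section{Error analysis of the processes with feedback}\label{sec:fb}
\subsection{Feedback of the last error}
With $\chi=1$ the inner errors telescope, and the term $K\nu$ disappears from the step count.

\begin{theorem}\label{thm:fb}
Let $\chi=1$, $\eta\le1/4$ and $d_1=\lceil5\sqrt K\rceil+4$. Under \Cref{ass},
\[
e_k\le2^{-\lfloor k/d_1\rfloor}e_0\qquad\text{for all }k .
\]
\end{theorem}
\begin{proof}
Put $a_j=\|r_j\|$ and $b_j=\|g_{j-1}\|$. Then $b_{j+1}\le(a_j+b_j)/4$, so $b_{j+1}^2\le(a_j^2+b_j^2)/8$. Since $z_j=r_j+g_{j-1}-g_j$ lies in $S_{j+1}$, \cref{descent} gives
\[
a_j^2\le K(\delta_j-\delta_{j+1})+(b_j+b_{j+1})^2\le K(\delta_j-\delta_{j+1})+\tfrac38a_j^2+\tfrac{15}8b_j^2 .
\]
Therefore $\tilde\delta_j=\delta_j+3b_j^2/K$ satisfies $\tilde\delta_0=\delta_0$ and
\begin{equation}\label{lyap}
K(\tilde\delta_j-\tilde\delta_{j+1})\ge\tfrac14a_j^2+\tfrac34b_j^2 .
\end{equation}
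Let $\tilde e_j=\tilde\delta_j/(1-\tilde\delta_j)$. This sequence is nonincreasing, $\tilde e_j\ge e_j$ and $\tilde e_0=e_0$. It suffices to prove $\tilde e_k\le\tilde e_l/2$ for $k=l+d_1$.

Put $D=\tilde\delta_l-\tilde\delta_k$, and for $j\ge l-1$ let
\[
y_j=g_{l-1}+\sum_{i=l}^jr_i=g_j+\sum_{i=l}^jz_i .
\]
As $r_j\perp z_i$ for $i<j$, we have $r_j^Ty_{j-1}=r_j^Tg_{j-1}$. Hence $\|y_j\|^2\le\|y_{j-1}\|^2+a_j^2+2a_jb_j$. By \cref{lyap},
\[
\|y_{k-1}\|^2\le\sum_{j=l}^{k-1}(a_j+b_j)^2\le\tfrac{16}3KD,\qquad\sum_{j=l}^{k-1}b_j^2\le\tfrac43KD .
\]
It follows that $\|\sum_{j=l}^{k-1}r_j\|\le\|y_{k-1}\|+b_l\le\sqrt{12KD}$, and that $\sum_{j=l}^{k-1}\delta_j\ge d_1\tilde\delta_k-4D$. Now \cref{sum} gives $d_1\tilde\delta_k\le4D+\sqrt{12KD\tilde e_l}$. If $\tilde e_k>\tilde e_l/2$, then \cref{half} yields $d_1<4+\sqrt{24K}$, a contradiction.
\end{proof}

The proof for one block of $d_1$ steps uses only that $S_{j+1}$ contains $v_l$, $v_j$, $z_j$ and $z_l+\dots+z_j$. If the process is restarted every $d_1$ steps, the Rayleigh--Ritz step can therefore be confined to these four vectors.

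\subsection{Feedback through a filter}\label{sec:filter}
A general starting vector poses a new difficulty. Its component along $w_1$ may be so small that a single inner error can erase it. We therefore shape the errors so that they cancel exactly in the quantities we need.

Let $\lambda_1\le\sigma\le2$ and $0<\Delta\le1$, and let $q\ge1$ be an integer. We want to apply the first $q$ powers of
\[
\Psi=\Delta\big((\sigma+\Delta)I-H\big)^{-1}
\]
to a vector. Define $\alpha=\sqrt\Delta/4$ and $M=(\sigma I-H)/16$, so that $0\preceq M\preceq I$ and $\Psi=\alpha^2(\alpha^2I+M)^{-1}$. Define also
\[
\mu(\beta)=\alpha^2(1-\beta),\qquad
\zeta(\beta)=1-\sqrt{\frac{\mu(\beta)}{1+\mu(\beta)}},\qquad a=\zeta(0)\in(1-\alpha,1),
\]
with the principal square root. The filter is
\[
h(\zeta)=(1-\zeta)\left(\frac{1-\zeta/a}{1-a\zeta}\right)^q=1+\sum_{i\ge1}h_i\zeta^i .
\]

\begin{algorithm}[htb]
\caption{The filtered process}\label{alg:filter}
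\begin{algorithmic}[1]
\Require a known unit vector $v$ and parameters $\sigma,\Delta,q,k$; set $u_{-1}=0$, $u_0=v$
\For{$j=0,\dots,k-1$}
\State $r_j=M(2u_j-u_{j-1})$, \quad $t_j=r_j-\sum_{i=1}^jh_ig_{j-i}$
\State Obtain $z_j$ by an inner solve of accuracy $\eta$ for $t_j$
\State $g_j=t_j-z_j$, \quad $u_{j+1}=2u_j-u_{j-1}-z_j$
\EndFor
\Ensure for $1\le i\le q$, the Taylor coefficient $y_i$ of $\beta^{i-1}$ in $\dfrac{\alpha^2}{1+\mu(\beta)}\displaystyle\sum_{j=0}^k\zeta(\beta)^ju_j$
\end{algorithmic}
\end{algorithm}

Each $y_i$ is a combination of the $u_j$ with real coefficients that are fixed in advance, so it is a known vector. We measure errors in the norm $\|y\|_*=\|\Psi^{-1/2}y\|$, which satisfies $\|y\|_*^2=\|y\|^2+\alpha^{-2}\|M^{1/2}y\|^2$.

\begin{theorem}\label{thm:filter}
If $\eta\le a^q/12$, then the output of \Cref{alg:filter} satisfies
\begin{equation}\label{filter}
\|y_i-\Psi^iv\|_*\le2^{i+5}e^{-k\sqrt\Delta/16},\qquad1\le i\le q .
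\end{equation}
The algorithm can be run with at most $k(3+q\sqrt\Delta/4)$ inner solves of accuracy $1/4$.
\end{theorem}

The right side of \cref{filter} tends to zero as $k$ grows, although $\eta$ stays fixed. If $q\sqrt\Delta\le1$, all $q$ vectors are obtained to accuracy $\varepsilon$ with $\mathcal{O}((q+\log(1/\varepsilon))/\sqrt\Delta)$ solves. Computing them one after another would replace this sum by a product.

In the proof, the factor $1-\zeta$ of $h$ keeps the recurrence stable. The other factor has a zero of order $q$ at $a$, which removes the errors from the output. We begin with stability.

Continue the recurrence for $j\ge k$ with exact solves, so that $g_j=0$ for $j\ge k$. Write $\hat u(\zeta)=\sum_{j\ge0}u_j\zeta^j$, and similarly for the other sequences. Let $\|\cdot\|_2$ be the $\ell^2$ norm of the coefficient sequence. Multiplication by a matrix function that is analytic in the unit disc, with norm at most $c$ there, increases $\|\cdot\|_2$ by at most the factor $c$.

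The recurrences read $(1-\zeta)^2\hat u=v-\zeta\hat z$, $\hat z=\hat r-h\hat g$ and $\hat r=(2-\zeta)M\hat u$. With $\omega=1-\zeta$, they give
\begin{equation}\label{transfer}
\hat u=\mathcal D(\zeta,M)^{-1}(v+\zeta h\hat g),\qquad\mathcal D(\zeta,\lambda)=\omega^2+(1-\omega^2)\lambda .
\end{equation}

\begin{lemma}\label{lem:stable}
If $\eta\le a^q/12$, then $\|u_j\|_*\le2(j+1)+5/(2\alpha)$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $0\le\lambda\le1$ and $|\zeta|<1$. Then $\operatorname{Re}\omega>0$ and $\operatorname{Re}(1/\omega)>1/2$. Since $\mathcal D/\omega=(1-\lambda)\omega+\lambda/\omega$, we get $\mathcal D\ne0$ and
\begin{equation}\label{gain}
|\lambda\omega/\mathcal D|\le2 .
\end{equation}
Write $\lambda=\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$. Then $1/\mathcal D=\sum_jd_j\zeta^j$ and $\omega/\mathcal D=\sum_jd_j'\zeta^j$, where $d_0'=1$ and
\[
d_j=\cos^j\vartheta\,\frac{\sin(j+1)\vartheta}{\sin\vartheta},\qquad
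d_j'=\cos^{j-1}\vartheta\,\cos(j+1)\vartheta\quad(j\ge1).
\]
For $\vartheta=0$ we read $d_j=j+1$. Consequently
\begin{equation}\label{coef}
|d_j|\le j+1,\quad|d_j'|\le1,\quad\lambda d_j^2\le1,\quad\lambda^2\sum_jd_j^2\le1,\quad\lambda\sum_jd_j'^2\le2 .
\end{equation}

Put $\Gamma=a^{-q}\|\hat g\|_2$, which is finite, and $\hat n=(h/\omega)\hat g$. As $|h/\omega|\le a^{-q}$ in the disc, we have $\|\hat n\|_2\le\Gamma$ and $\|(h-1)\hat g\|_2\le3\Gamma$. By \cref{transfer},
\[
\hat r=(2-\zeta)M\mathcal D^{-1}v+\zeta(2-\zeta)\,\omega M\mathcal D^{-1}\hat n .
\]
So \cref{gain,coef} give $\|\hat r\|_2\le3+6\Gamma$. Since $\hat t=\hat r-(h-1)\hat g$ and $\|\hat g\|_2\le\eta\|\hat t\|_2$, we obtain $\Gamma\le(3+9\Gamma)/12$. Thus $\Gamma\le1$.

Finally, \cref{transfer} says that $u_j=d_j(M)v+\sum_{i=0}^{j-1}d_{j-1-i}'(M)n_i$. Apply \cref{coef} and the Cauchy--Schwarz inequality in each eigendirection of $M$. This gives $\|u_j\|\le j+1+\sqrt j\le2(j+1)$ and $\|M^{1/2}u_j\|\le1+\sqrt2\le5/2$.
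\end{proof}

\begin{proof}[Proof of \Cref{thm:filter}]
Let $|\beta|\le1/2$, and write $\mu=\mu(\beta)$, $\zeta=\zeta(\beta)$ and $\omega=1-\zeta$. Then $|\arg\mu|\le\pi/6$ and $\alpha^2/2\le|\mu|\le3/32$, so $1\le|1+\mu|\le35/32$. From $\omega^{-2}=1+1/\mu$ we get $|\arg\omega|\le\pi/12$ and $2\alpha/3\le|\omega|\le1/3$. Therefore
\[
|\zeta|^2\le1-|\omega|\big(2\cos\tfrac\pi{12}-|\omega|\big)\le1-\alpha\le e^{-\alpha}.
\]
Since $\mathcal D(\zeta,\lambda)=(\mu+\lambda)/(1+\mu)$,
\[
\frac{\alpha^2}{1+\mu}\mathcal D(\zeta,M)^{-1}=\alpha^2(\mu I+M)^{-1}=\sum_{i\ge1}\beta^{i-1}\Psi^i .
\]
The function $h(\zeta(\beta))$ vanishes to order $q$ at $\beta=0$. By \cref{transfer}, for $i\le q$ the coefficient of $\beta^{i-1}$ in $\alpha^2\hat u(\zeta(\beta))/(1+\mu)$ is therefore exactly $\Psi^iv$, whatever the inner errors are.

The vector $y_i$ omits only the terms with $j>k$. Cauchy's estimate on $|\beta|=1/2$ and \Cref{lem:stable} give
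\begin{align*}
\|y_i-\Psi^iv\|_*&\le2^{i-1}\alpha^2\sum_{j>k}\Big(2(j+1)+\frac5{2\alpha}\Big)e^{-\alpha j/2}\\
&\le2^{i-1}\alpha^2e^{-\alpha k/4}\Big(\frac{2}{(1-e^{-\alpha/4})^2}+\frac{5}{2\alpha(1-e^{-\alpha/4})}\Big).
\end{align*}
As $1-e^{-\alpha/4}\ge\alpha/5$, this proves \cref{filter}. Finally, $a\ge1-\alpha\ge4^{-\alpha}$. Hence $\lceil2+\alpha q\rceil$ solves of accuracy $1/4$ give the accuracy $a^q/12$ by iterative refinement.
\end{proof}

\section{Convergence and accuracy of the approximate GSVD components}\label{sec:gsvd}
We now combine the two forms of feedback and drop \Cref{ass}. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $v$ be a known unit vector, and suppose we are given $\xi>0$ with $|w_1^Tv|\ge\xi$. Put $q=\lceil9\log(5/\xi)\rceil$ and let $0<\varepsilon<1$. Using only inner solves of accuracy $1/4$, and whatever their errors are, we can compute the following.
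\begin{enumerate}
\item[\rm(i)] With $\mathcal{O}(q\,\varepsilon^{-1/2}+q^2\log q)$ inner solves, a vector $x$ such that
\[
\|Cx\|=1,\qquad0\le c_1^2-\|Ax\|^2\le\varepsilon .
\]
\item[\rm(ii)] If $\gamma$ with $0<\gamma\le c_1^2-c_2^2$ is also given, then with
\[
\mathcal{O}\Big(\gamma^{-1/2}\log\frac2{\xi\varepsilon}+q^2\log q\Big)
\]
inner solves, a vector $x$ such that $\|Cx\|=1$ and, for a suitable sign of $x_1$,
\[
0\le c_1^2-\|Ax\|^2\le\varepsilon^2,\qquad\|C(x-x_1)\|\le\varepsilon .
\]
\end{enumerate}
\end{theorem}

By \cref{left}, part (ii) also bounds the errors in $c_1p_{A,1}$ and $s_1p_{L,1}$. If $v$ is parallel to $Rx$ for a standard Gaussian vector $x$, then $\xi=1/(100\sqrt n\,\kappa(C))$ is valid with probability at least $0.99$.

The leading terms have the order of the classical bounds for the Lanczos method with exact products \cite{KW,Parlett}. Even for $C^TC=I$, no algorithm that accesses $H$ through matrix-vector products can avoid $\Omega(\gamma^{-1/2}\log n)$ products when $n$ is large relative to $1/\gamma$ \cite{SER}. With LSQR, each of our inner solves costs $\mathcal{O}(\kappa(C))$ products with $C$ and $C^T$. The tolerance required by the analysis in \cite{Li} raises this bound by a factor of at least order $\log(1/\varepsilon)$.

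\begin{proof}[Proof of \Cref{thm:main}]
We proceed in stages. Each stage starts from numbers $\sigma$ and $\Delta$ with
\begin{equation}\label{inv}
\lambda_1\le\sigma\le\lambda_1+\Delta,
\end{equation}
and the first stage has $\sigma=\Delta=1$. Run \Cref{alg:filter} on $v$ with $k=\lceil32q/\sqrt\Delta\rceil$, and let $\theta$ be the Rayleigh quotient of $y_q$. We claim that
\begin{equation}\label{stage}
0\le\lambda_1-\theta\le\Delta/2 .
\end{equation}

Let $y=\Psi^qv$, and let $\psi_i=\Delta/(\Delta+\sigma-\lambda_i)$ be the eigenvalues of $\Psi$. By \cref{inv}, $\psi_1\ge1/2$, and so $\|y\|\ge\psi_1^q\xi\ge2^{-q}\xi$. We always have $(\lambda_1-\lambda_i)\psi_i\le\Delta$. If $\lambda_1-\lambda_i\ge\Delta/4$, then also $\psi_i\le\frac89\psi_1$. Splitting the spectrum at $\lambda_1-\Delta/4$ and using $(8/9)^q\le\xi/5$, we find
\[
y^T(\lambda_1I-H)y\le\tfrac\Delta4\|y\|^2+\Delta\big(\tfrac89\psi_1\big)^{2q-1}
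\le\Big(\tfrac14+\tfrac9{100}\Big)\Delta\|y\|^2\le0.36\,\Delta\|y\|^2 .
\]
Since $q\ge15$, we have $q\log4+\log(640/\xi)\le2q$. Thus \Cref{thm:filter} gives
\[
\|y_q-y\|_*\le2^{q+5}e^{-2q}\le2^{-q}\xi/20\le\|y\|/20 .
\]
As $\lambda_1I-H\preceq\Delta\Psi^{-1}$ and $\|\cdot\|\le\|\cdot\|_*$, we obtain
\[
\sqrt{\lambda_1-\theta}=\frac{\|(\lambda_1I-H)^{1/2}y_q\|}{\|y_q\|}\le\frac{0.6+0.05}{0.95}\sqrt\Delta<\sqrt{\Delta/2}.
\]
This proves \cref{stage}. Consequently \cref{inv} holds again with $\sigma$ replaced by $\theta+\Delta/2$ and $\Delta$ replaced by $\Delta/2$.

We stop after the first stage with $\Delta/2\le\varepsilon$ and normalize $y_q$. By \Cref{thm:filter}, a stage needs $\mathcal{O}(q/\sqrt\Delta+q^2)$ solves. The first terms form a geometric series with sum $\mathcal{O}(q/\sqrt\varepsilon)$. The second term exceeds the first only when $\Delta>q^{-2}$, which happens in $\mathcal{O}(\log q)$ stages. This proves (i).

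For (ii), apply (i) with $\gamma/2$ in place of $\varepsilon$. The resulting vector satisfies \Cref{ass} with $e_0\le1$, and $K\le1/\gamma$. Start \Cref{alg:res} from it with $\chi=1$. By \Cref{thm:fb}, $e_k\le\varepsilon^2$ after $\mathcal{O}(\gamma^{-1/2}\log(2/\varepsilon))$ steps. The assertions follow from $\lambda_1-\theta_k\le e_k$, \Cref{lem:basic} and \cref{left}.
\end{proof}

The filtered process also handles several components at once, and needs no gaps among them. The shift in the next theorem can be obtained from \Cref{thm:main}(i).

\begin{theorem}\label{thm:block}
Let $\ell<n$ and $0<\varepsilon<1$. Suppose we are given $\gamma,\Delta,\sigma$ with
\[
0<\gamma\le\lambda_\ell-\lambda_{\ell+1},\qquad\lambda_1-\lambda_{\ell+1}\le\Delta\le1,\qquad\lambda_1\le\sigma\le\lambda_1+\Delta .
\]
Let $V$ have $\ell$ known orthonormal columns, and let $\xi>0$ be a given lower bound for the singular values of $(w_1,\dots,w_\ell)^TV$. Put $\Lambda=\log(4\ell/(\xi\varepsilon))$. Then
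\[
\mathcal{O}\big(\gamma^{-1/2}\Lambda+\gamma^{-1}\Delta\Lambda^2\big)
\]
inner solves of accuracy $1/4$ per column of $V$ produce known vectors whose span is within distance $\varepsilon$ of each of $w_1,\dots,w_\ell$.
\end{theorem}

The first term is the usual step count of block Lanczos. It dominates when $\Delta\Lambda\le\sqrt\gamma$, that is, when the wanted values form a narrow cluster at the end of the spectrum.

\begin{proof}
Run \Cref{alg:filter} on each column of $V$ with $q=\lceil\sqrt{\Delta/\gamma}\,\Lambda\rceil$ and $k=\lceil112q/\sqrt\Delta\rceil$. Each run takes $\mathcal{O}(q/\sqrt\Delta+q^2)$ solves, which is the stated number. We use the span of the columns of $V$ and all outputs.

The eigenvalues of $\Psi$ satisfy $\psi_{\ell+1}\ge1/3$ and $\psi_\ell/\psi_{\ell+1}\ge1+\gamma/(3\Delta)$. Let $T(\psi)=T_q(2\psi/\psi_{\ell+1}-1)$, where $T_q$ is the Chebyshev polynomial. Then $|T(\psi_j)|\le1$ for $j>\ell$. Since $\cosh\sqrt s\le1+2s/3$ on $[0,1]$, we have $T(\psi_i)\ge e^\Lambda/2$ for $i\le\ell$. The coefficients of $T$ alternate in sign, so their absolute values sum to $|T(-1)|\le T_q(7)\le14^q$.

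Fix $i\le\ell$. Choose $b\in\R^\ell$ with $\|b\|\le1/\xi$ such that $Vb-w_i$ is orthogonal to $w_1,\dots,w_\ell$. Then
\[
\|T(\Psi)Vb/T(\psi_i)-w_i\|\le2e^{-\Lambda}/\xi\le\varepsilon/2 .
\]
Now replace the columns of $\Psi V,\dots,\Psi^qV$ by the computed vectors. By \cref{filter}, this changes $T(\Psi)Vb/T(\psi_i)$ by at most
\[
14^q\,2^{q+5}e^{-7q}\cdot2e^{-\Lambda}\sqrt\ell/\xi\le\varepsilon/2 .
\]
The resulting vector lies in the span and is within $\varepsilon$ of $w_i$.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}
The accuracy of the inner least squares solves does not have to limit the accuracy of a computed partial GSVD. Expanding the search space by Ritz residuals already removes the error floor of JBD, but its exact worst-case factor shows that the Lanczos rate then requires inner errors of order $K^{-1/4}$. With feedback, a relative error of $1/4$ suffices for every gap and every final accuracy, from any starting vector with a nonzero component in the wanted direction. The cost has the order of exact Lanczos, up to the additive terms in \Cref{thm:main,thm:block}.

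Several questions remain. Our results are theoretical: the constants are not optimized and we report no experiments. The effect of rounding errors needs study, especially in the last line of \Cref{alg:filter}, where cancellation can occur. We do not know whether the term $q^2\log q$ in \Cref{thm:main} is necessary. The global method also uses lower bounds for the starting component and the gap, whereas \Cref{alg:res} needs neither. A single parameter-free process with the global guarantee would be valuable, as would a filter for interior generalized singular values.

\end{document}
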